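\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Arnold diffusion and approximate ergodicity\\ in weakly coupled Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Hamiltonian system which consists of $m$ non-interacting autonomous subsystems. The subsystems are arbitrary: they may be integrable, chaotic or of mixed type, and may have any dimensions. We prove that for $m\ge 45r+77$ a time-periodic coupling, arbitrarily small in $C^r$, can make the system ergodic and mixing up to an arbitrarily small error. Thus all trajectories outside a set of small Lebesgue measure diffuse over the whole domain and are nearly equidistributed in it. Under a mild nondegeneracy condition this takes a time polynomial in the inverse size of the coupling. By KAM theory a lower bound for $m$ linear in $r$ is necessary. We construct the couplings, and we do not prove that a generic coupling has these properties.
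\end{abstract}

\section{Introduction}

Arnold \cite{Arn} discovered that in a system with Hamiltonian
\begin{equation}
\label{ham}
H=H_0+\eps H_1,\qquad 0<\eps\ll 1,
\end{equation}
the first integrals of $H_0$ can change by a quantity of order one, however small $\eps$ is. The existence of such trajectories is now known in great generality. For a priori unstable systems with any number of rotators, Davletshin and Treschev \cite{DaT} proved that a generic perturbation produces trajectories which follow any curve in the action space with velocity of order $\eps/|\log\eps|$. The analytic a priori unstable case is studied in \cite{CL}. For convex integrable $H_0$ and smooth perturbations see \cite{BKZ,KZ,CX}. For generic analytic $H_0$ and $H_1$ a proof of Arnold's conjecture is presented in the recent preprint \cite{Gul}.

These results have two features in common. The unperturbed system is integrable, and the trajectories obtained are special. The older question behind them, which comes from statistical mechanics \cite{Kh}, is of a different kind. A large system is regarded there as a collection of weakly interacting subsystems. Nothing is assumed about the motion of a single subsystem, and the interaction is expected to spread \emph{most} trajectories over the available phase space. We separate two aspects of this question.

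\begin{prob}
\label{prob}
Let $H_0$ describe a large number of arbitrary non-interacting subsystems.

{\bf A.} Can an arbitrarily weak coupling make most trajectories nearly equidistributed?

{\bf B.} Does a generic weak coupling do so?
\end{prob}

In this paper we answer part {\bf A} for time-periodic couplings in every class $C^r$, $r<\infty$. The required number of subsystems depends only on $r$. We do not answer part {\bf B}.

Let us recall what is known in this direction. Herman's converse KAM theory destroys all invariant Lagrangian graphs of an integrable twist map in low smoothness (see \cite{Wa}), but it does not describe the trajectories of the resulting system. Guardia and Kaloshin \cite{GK} construct orbits of near-integrable systems which accumulate on KAM tori. Random behaviour of the actions is obtained in \cite{MS2,KZZ} on hyperbolic laminations, which have zero Lebesgue measure. Nassiri and Pujals \cite{NP} and Paradela \cite{Par} obtain large transitive sets near products in which one factor has a hyperbolic structure. Without assumptions on the unperturbed dynamics, there are results in the $C^1$ topology for maps: generic transitivity of symplectic diffeomorphisms \cite{ABC}, and generic ergodicity of volume-preserving ones in the preprint \cite{GE}.

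We consider Hamiltonians (\ref{ham}) on a product $M=M_0\times\dots\times M_m$ of symplectic manifolds, with the following hypotheses. All functions are $C^\infty$, and $\mT=\mR/\mathbb Z$.

\medskip
${\bf H_01}$. {\it The variables are separated:
$$
H_0(x,t)=h_0(x_0,t)+h_1(x_1)+\dots+h_m(x_m),\qquad t\in\mT .
$$
The manifold $M_0$ is closed and connected, and it may be a point. The manifolds $M_1,\dots,M_m$ have positive dimensions.}

\medskip
${\bf H_02}$. {\it For $j\ge1$ a compact connected component $D_j$ of the set $\{a_j^-\le h_j\le a_j^+\}$ is fixed, where $a_j^-<a_j^+$ are regular values of $h_j$.}

\medskip
The values $a_j^\pm$ need not be attained. For example, $D_j$ may be a whole closed manifold. We put $D_0=M_0$ and $D=D_0\times\dots\times D_m$. Let $\mu_j$ be the normalized Liouville measure on $D_j$, and let $\mu=\mu_0\times\dots\times\mu_m$. We also fix slightly larger domains $D_j'$, obtained by moving $a_j^-$ down and $a_j^+$ up a little, and put $D_0'=M_0$. The $C^r$-norms of Hamiltonians are taken on $D'\times\mT$, where $D'=\prod D_j'$.

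The last hypothesis is needed only for the estimate of the time. It holds for Morse functions and for the rotator $y^2/2$.

\medskip
${\bf H_03}$. {\it For $j\ge1$ the function $|dh_j|^{-1/2}$ is integrable on $D_j$.}

\medskip
For probability measures on $D$ or on $D\times D$ let
$$
\dist(\nu,\nu')=\sup\big\{|\nu(\psi)-\nu'(\psi)| : \psi\mbox{ is 1-Lipschitz}\big\}.
$$
Let $g$ be a map of $D$ which preserves $\mu$. We put
$$
\mu_x^N=\frac1N\sum_{n=0}^{N-1}\delta_{g^n(x)},\qquad \mu_x=\lim_{N\to\infty}\mu_x^N .
$$
By Birkhoff's theorem the limit exists for almost every $x$. The map $g$ is ergodic exactly when $\mu_x=\mu$ almost everywhere.

\begin{dfn}
We call a time-periodic Hamiltonian system $\delta$-ergodic on $D$ if its time-one map $g$ preserves $D$ and
\begin{equation}
\label{derg}
\int_D\dist(\mu_x^N,\mu)\,d\mu(x)<\delta\quad\mbox{for some } N .
\end{equation}
\end{dfn}

Condition (\ref{derg}) controls the averages over infinite time as well. Indeed, $\mu_x^{kN}$ is the mean of the measures $\mu^N_{g^{lN}(x)}$, $0\le l<k$. The function $\dist(\cdot,\mu)$ is convex and $g$ preserves $\mu$. Letting $k\to\infty$, we get
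\begin{equation}
\label{infinite}
\int_D\dist(\mu_x,\mu)\,d\mu\le\int_D\dist(\mu_x^N,\mu)\,d\mu .
\end{equation}

Our main results are the following two theorems.

\begin{theo}
\label{main}
Let $r\ge1$ be an integer, let $m\ge45r+77$, and let $H_0$ satisfy ${\bf H_01}$ and ${\bf H_02}$. Then for all $\delta,\eta>0$ there exists a function $V\in C^\infty(M\times\mT)$ with $\|V\|_{C^r}<\eta$ such that the system with Hamiltonian $H_0+V$ is $\delta$-ergodic on $D$.
\end{theo}

\begin{theo}
\label{time}
Suppose in addition that ${\bf H_03}$ holds. Then there is a constant $C$ with the following property. For every sufficiently large integer $1/\eps$ there exists $H_1=H_1^\eps\in C^\infty(M\times\mT)$ with $\|H_1\|_{C^r}\le C$ such that the time-one map $g$ of system (\ref{ham}) preserves $D$ and, for $T=\eps^{-15r-24}$ and $\eps\to0$,

(i) $\int_D\dist(\mu_x^T,\mu)\,d\mu\to0$,

(ii) $\int_D\dist(\mu_x,\mu)\,d\mu\to0$,

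(iii) the image of $\mu$ under the map $x\mapsto(x,g^T(x))$ tends weakly to $\mu\times\mu$.
\end{theo}

Fix $\rho>0$. By {\it (i)}, for all initial conditions outside a set of measure $o(1)$, the trajectory comes $\rho$-close to every point of $D$ before time $T$. In particular, the energies $h_1,\dots,h_m$ drift over their whole ranges. By {\it (ii)}, the time averages of any continuous function are close to its space average on most trajectories. By {\it (iii)}, any fixed absolutely continuous distribution of initial conditions is close to $\mu$ at time $T$.

The theorems apply to rotators and pendula, as in Arnold's example, and to $m$ particles in an arbitrary smooth potential well. They also apply to an arbitrary Hamiltonian system on a closed manifold $M_0$, put in contact with $m$ oscillators. The subsystems need not have periodic orbits, invariant tori or hyperbolic sets. The bound for $m$ and the exponent in $T$ do not depend on their dimensions. If all $M_j$ are closed, condition (\ref{derg}) is open. In that case Theorem \ref{main} gives an open set of $\delta$-ergodic systems whose $C^r$-closure contains all Hamiltonians of the form ${\bf H_01}$.

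The order of the bound for $m$ cannot be improved. Take $m$ rotators and let $r$ exceed a suitable linear function of $m$. Then every $C^r$-small perturbation has invariant tori which fill most of $D$, see \cite{Po}. We have not tried to optimize the constants $45$ and $77$.

\begin{rem}
The theorems fall short of the ergodic hypothesis in several respects. The error $\delta$ is arbitrarily small, but positive. The couplings are specially constructed, depend on time and on $\eps$, and involve all the subsystems at once. Finally, the smoothness is small compared with the number of degrees of freedom $n$, while \cite{DaT} deals with $r>n+3$. So our results complement the genericity theorems quoted above and do not contain them.
\end{rem}

\subsection{Structure of the paper}

${\bf 1.}$ In Section \ref{s:map} we choose the perturbed time-one map at random. It is a composition of short pieces of the unperturbed flows and of small kicks. The kicks are generated by Gaussian fields with a short correlation length, and the same fields are used in every period.

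${\bf 2.}$ As long as a trajectory meets only new parts of these fields, it behaves like a Markov chain (Section \ref{s:chain}). This is the idea of the theorem of Kesten and Papanicolaou on stochastic acceleration \cite{KP}, see also \cite{KR}. Random local perturbations are also used in \cite{GE}. The use of some degrees of freedom as a clock for the others goes back to Herman's coupling lemma, see \cite{MS1}. The Markov chain approaches equilibrium whatever the unperturbed dynamics is (Section \ref{s:mix}).

${\bf 3.}$ The main difficulty is to show that the trajectory does not return to a part of the fields which it has already met. We have to control it for a time polynomial in $1/\eps$. If the subsystems are chaotic, it leaves the unperturbed trajectory after a time of order $|\log\eps|$. So information on the recurrence of the unperturbed system is of no help.

We overcome this by two exact symmetries. First, each kick is generated by a function of commuting variables, one for each subsystem. As a result, the subsystems move \emph{independently} in the Markov chain. Second, we slow down each subsystem by a small random factor, and we slow down its noise by the same factor. This changes only the parametrization of its random trajectory. Averaging over this parameter, in the spirit of Wegner's estimate \cite{We}, shows that one subsystem returns at a given moment with probability $O(\eps)$ (Section \ref{s:ret}). Hence all of them return together with probability $O(\eps^{m-1})$.

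${\bf 4.}$ The slowing down has to be finely adjustable, so one period contains a very large number of kicks. The sum of their norms is large. Their composition is nevertheless close to the identity because of random cancellations (Section \ref{s:norm}).

\medskip
Below $C$ and $c$ denote positive constants which may depend on $H_0$, $D$, $m$ and $r$, but not on $\eps$. We assume ${\bf H_01}$--${\bf H_03}$ unless the contrary is stated.

\section{The perturbed map}
\label{s:map}

We begin with the functions along whose flows the subsystems will be kicked.

\begin{lem}
\label{lem:v}
There exist an integer $B$ and smooth functions $v_{j,b}$ on $D_j'$, where $0\le j\le m$ and $1\le b\le B$, such that

1) $v_{j,b}$ vanishes on $\partial D_j$ and near $\partial D_j'$;

2) the Hamiltonian vector fields of $v_{j,1},\dots,v_{j,B}$ span the tangent space at every interior point of $D_j$;

3) for $j\ge1$ and all $s>0$ we have $\mu_j\big(|\{h_j,v_{j,b}\}|\le s\big)\le C\sqrt s$.
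\end{lem}

We prove this lemma in Appendix \ref{a:v}. Let $\gamma_{j,b}^t$ be the flow of $v_{j,b}$. By 1) it preserves $D_j$ and $D_j'$. For $j\ge1$ let $\varphi_j^t$ be the flow of $h_j$.

Let $1/\eps>2m$ be an integer. We put
\begin{equation}
\label{par}
T=\eps^{-15r-24},\qquad Q=\eps^{-3}T,\qquad I=\eps Q,\qquad \ell=\eps^5,\qquad \kap=\eps^{15r+25}.
\end{equation}
Here $Q$ is the number of steps in one period, $\ell$ is the correlation length, and $\kap$ is the size of a kick. The strength of the noise per period is
\begin{equation}
\label{sigma}
\sigma^2=Q\kap^2=\eps^{15r+23}=(\eps T)^{-1}.
\end{equation}

\subsection{The schedule}

Choose $i=(i_1,\dots,i_m)$ uniformly at random in $\{0,\dots,I-1\}^m$. We say that subsystem $j\ge1$ \emph{rests} at the step $q\in\{1,\dots,Q\}$ if
$$
(j-1)I<q\le(j-1)I+i_j .
$$
Otherwise it is \emph{active}. Subsystem $0$ is always active. Let $A_q\subset\{0,\dots,m\}$ be the set of subsystems which are active at step $q$. In one period subsystem $j\ge1$ is active $Q-i_j$ times. The set
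\begin{equation}
\label{Jq}
J_q=\big\{1\le j\le m : q\notin\big((j-1)I,\,jI\big]\big\}
\end{equation}
does not depend on $i$, is contained in $A_q$, and has at least $m-1$ elements.

Let $F_q$ be the map which moves each active subsystem along its own flow for the time $1/Q$ and leaves the others fixed. For $j=0$ we use the flow from time $(q-1)/Q$ to time $q/Q$.

\subsection{The kicks}

Fix a nonzero even function $\chi\in C^\infty(\mR)$ supported in $[-1/4,1/4]$. For a nonempty set $A\subset\{0,\dots,m\}$ let $\mathcal N$ be a white noise on $\mR^A$, and put
\begin{equation}
\label{field}
w(s)=c_A\int_{\mR^A}\prod_{j\in A}\chi(s_j-z_j)\,\mathcal N(dz),\qquad s\in\mR^A .
\end{equation}
This is a stationary centered Gaussian field with smooth realizations. Since $\int\chi\chi'=0$, the components of $\nabla w(s)$ are independent. We choose $c_A$ so that each of them has variance one.

Given $i$, take independent fields $w_{q,b}$ of the form (\ref{field}) with $A=A_q$, for $1\le q\le Q$ and $1\le b\le B$. We define
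\begin{equation}
\label{W}
s_{q,b}(x)=\big(v_{j,b}(x_j)/\ell\big)_{j\in A_q},\qquad
W_{q,b}(x)=\kap\,\ell\,w_{q,b}\big(s_{q,b}(x)\big).
\end{equation}
The \emph{kick} $\Phi_{q,b}$ is the time-one map of the Hamiltonian $W_{q,b}$. The functions $v_{0,b},\dots,v_{m,b}$ live on different factors, so they Poisson commute and are constant along the flow of $W_{q,b}$. Therefore the kick is given by the exact formula
\begin{equation}
\label{kick}
x_j\mapsto\gamma_{j,b}^{\kap\xi_j}(x_j),\quad j\in A_q,\qquad\mbox{where}\quad \xi=\nabla w_{q,b}\big(s_{q,b}(x)\big).
\end{equation}
The resting subsystems do not move. Finally, we put
\begin{equation}
\label{G}
G=S_Q\circ\dots\circ S_1,\qquad S_q=\Phi_{q,B}\circ\dots\circ\Phi_{q,1}\circ F_q .
\end{equation}
The random symplectic map $G$ preserves $D'$, $D$ and $\mu$.

\begin{lem}
\label{lem:norm}
With probability tending to one as $\eps\to0$, the map $G|_D$ is the time-one map of a system (\ref{ham}) with $H_1\in C^\infty(M\times\mT)$ and $\|H_1\|_{C^r}\le C$.
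\end{lem}

The proof is given in Section \ref{s:norm}.

\section{Comparison with a Markov chain}
\label{s:chain}

Take two independent initial points $x^{(1)},x^{(2)}$ with law $\mu$, independent of the schedule and of the fields. We follow both of them during $T$ periods, in two different ways.

In the \emph{true process} we iterate the map $G$. In the \emph{model process} we keep the schedule $i$, the maps $F_q$ and formula (\ref{kick}). However, at every kick of each of the two trajectories we take for $\xi$ a new independent standard Gaussian vector in $\mR^{A_q}$.

The model process has the following properties for every fixed $i$.

\medskip
${\bf M1}$. {\it The two trajectories are independent, and so are the $m+1$ components of each of them. At every moment the $j$-th component has law $\mu_j$.}

\medskip
${\bf M2}$. {\it For $j\ge1$, observe the $j$-th component only at its active steps. Then it is a stationary Markov chain whose law does not depend on $i$. One step of this chain consists of the map $\varphi_j^{1/Q}$ followed by the maps $\gamma_{j,1}^{\kap\xi_1},\dots,\gamma_{j,B}^{\kap\xi_B}$, with independent standard Gaussian $\xi_b$. One period consists of $Q-i_j$ steps.}

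\medskip
Both properties follow at once from (\ref{kick}) and from the invariance of $\mu_j$.

For $\alpha=1,2$ and $0\le n<T$ let $s^{(\alpha)}_{n,q,b}$ be the value of the function $s_{q,b}$ on the trajectory $\alpha$, taken just before the kick $(q,b)$ of the period $n$.

\begin{dfn}
We say that a return occurs if
\begin{equation}
\label{return}
\big|s^{(\alpha)}_{n,q,b}-s^{(\alpha')}_{n',q,b}\big|_\infty\le1
\end{equation}
for some $q$, $b$ and some $(n,\alpha)\ne(n',\alpha')$.
\end{dfn}

\begin{lem}
\label{lem:couple}
The true process and the model process can be realized on one probability space so that they coincide unless a return occurs in the model process.
\end{lem}

\textbf{Proof.} Fix $i$. Divide each space $\mR^{A_q}$ into cubes of side $1/4$. The restrictions of the white noises to these cubes form a countable independent family. The vector $\nabla w_{q,b}(s)$ is determined by the restrictions to the cubes which meet $s+[-1/4,1/4]^{A_q}$. All these cubes lie within sup-distance $1/2$ from $s$.

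Order the kicks of the true process lexicographically in $(n,q,b,\alpha)$. At each kick reveal only the cubes just described. The point $s$ used by a kick is determined by the initial points and by the cubes revealed earlier. Hence, conditionally on this information, the cubes not yet revealed remain independent and keep their original laws.

Suppose that $s$ is at distance greater than $1$ from all points used earlier for the same field. Then all the cubes needed for this kick are new. So, conditionally on the past, $\xi=\nabla w_{q,b}(s)$ is a standard Gaussian vector, and we use the same vector in the model process. From the first kick at which (\ref{return}) holds, we continue the model process with independent vectors. \qed

Fix $j\ge1$ and $b$. Let $y_0,y_1,\dots$ be the positions of the chain ${\bf M2}$ just before the kick number $b$ of its successive steps. We put $z_k=v_{j,b}(y_k)$. The sequence $(y_k)$ is stationary, and $y_k$ has law $\mu_j$.

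\begin{lem}
\label{lem:ret}
Let $\zeta$ be any real random variable, possibly dependent on the chain. Then for every integer $1\le\Delta\le T$
$$
\frac1I\sum_{p=Q-I+1}^{Q}\bP\big(|z_{\Delta p}-\zeta|\le\ell\big)\le C\eps .
$$
\end{lem}

This lemma is proved in Section \ref{s:ret}.

\begin{prop}
\label{prop:tv}
If $m\ge45r+77$, then the two processes of Lemma \ref{lem:couple} coincide with probability at least $1-C\eps$.
\end{prop}

\textbf{Proof.} We estimate the probability of (\ref{return}) in the model process, for fixed $q,b,n,n',\alpha,\alpha'$. This event implies that for every $j\in J_q$ the two values of $v_{j,b}$ differ by at most $\ell$. By ${\bf M1}$ these $|J_q|$ events are independent for fixed $i$.

Suppose that $\alpha=\alpha'$, and put $\Delta=|n-n'|$. Between the two moments, subsystem $j$ makes exactly $\Delta(Q-i_j)$ steps. By ${\bf M2}$ the $j$-th event has probability
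$$
\bP\big(|z_{\Delta(Q-i_j)}-z_0|\le\ell\big).
$$
This number depends on $i$ only through $i_j$. The variables $i_j$ are independent, so the average of the product over $i$ equals the product of the averages. By Lemma \ref{lem:ret} with $\zeta=z_0$, each average is at most $C\eps$.

Suppose that $\alpha\ne\alpha'$. Then the two values of $v_{j,b}$ are independent. Lemma \ref{lem:ret} with a constant $\zeta$ shows that $\mu_j(|v_{j,b}-\zeta|\le\ell)\le C\eps$. So the $j$-th event again has probability at most $C\eps$.

In both cases (\ref{return}) has probability at most $C\eps^{m-1}$. By (\ref{par}), a return occurs with probability at most
$$
4BQT^2\cdot C\eps^{m-1}=C'\eps^{\,m-45r-76}\le C'\eps .
$$
It remains to apply Lemma \ref{lem:couple}. \qed

Let $P_j$ be the Markov operator of the $j$-th component of the model process over one period, $0\le j\le m$. It depends on $i$. Variances below are taken with respect to $\mu_j$.

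\begin{lem}
\label{lem:mix}
For every $\delta>0$ there is a constant $C(\delta)$, independent of $\eps$ and $i$, such that
$$
\Var\big(P_j^N\psi\big)\le\delta\qquad\mbox{whenever}\quad |\psi|\le1\quad\mbox{and}\quad N\ge C(\delta)\,\eps T .
$$
\end{lem}

We prove this lemma in Section \ref{s:mix}.

\section{Proof of Theorems \ref{main} and \ref{time}}

We first prove Theorem \ref{time}. Call $\psi$ a product function if $\psi(x)=\prod_j\psi_j(x_j)$, where the $\psi_j$ are continuous and $|\psi_j|\le1$. Let $\psi,\psi'$ be product functions. Let $X_0,\dots,X_T$ be the positions of one trajectory of the model process at integer times. By ${\bf M1}$, for fixed $i$
$$
\bE\big[\psi(X_n)\psi'(X_{n+N})\big]=\prod_{j=0}^m\int\psi_j\,P_j^N\psi_j'\,d\mu_j .
$$
The operators $P_j$ preserve the mean value. Hence Lemma \ref{lem:mix} gives
\begin{equation}
\label{cor}
\big|\bE\big[\psi(X_n)\psi'(X_{n+N})\big]-\mu(\psi)\mu(\psi')\big|\le(m+1)\sqrt\delta
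\qquad\mbox{for } N\ge C(\delta)\eps T .
\end{equation}

Taking $\psi'=\psi$ and summing over pairs of times, we obtain
$$
\bE\Big(\frac1T\sum_{n=0}^{T-1}\psi(X_n)-\mu(\psi)\Big)^2\le(m+1)\sqrt\delta+C\,\big(C(\delta)\,\eps+T^{-1}\big).
$$
Since $\delta$ is arbitrary, the left-hand side tends to zero as $\eps\to0$, uniformly in $i$. By Proposition \ref{prop:tv} the same holds for the true process. Thus for the measures $\mu_x^T$ defined by the map $G$
\begin{equation}
\label{L2}
\bE\int_D\big|\mu_x^T(\psi)-\mu(\psi)\big|^2\,d\mu(x)\to0 .
\end{equation}

Next we put $Y=\int\psi\cdot(\psi'\circ G^T)\,d\mu$ and $a=\mu(\psi)\mu(\psi')$. In terms of the true process
$$
\bE(Y-a)^2=\bE\prod_{\alpha=1,2}\Big(\psi(x^{(\alpha)})\,\psi'\big(G^T(x^{(\alpha)})\big)-a\Big).
$$
Passing to the model process changes the right-hand side by $O(\eps)$. In the model process the two factors are independent for fixed $i$, and their means tend to zero by (\ref{cor}). Therefore
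\begin{equation}
\label{Y}
\bE(Y-a)^2\to0 .
\end{equation}

By the Stone--Weierstrass theorem, linear combinations of product functions are dense in $C(D)$. Likewise, linear combinations of the functions $\psi(x)\psi'(x')$ are dense in $C(D\times D)$. The 1-Lipschitz functions which vanish at a fixed point form a compact set in each of these spaces. Hence (\ref{L2}) and (\ref{Y}) imply that the random variable
$$
R=\int_D\dist(\mu_x^T,\mu)\,d\mu+\dist\big((\id,G^T)_*\mu,\ \mu\times\mu\big)
$$
satisfies $\bE R\to0$. By Markov's inequality and Lemma \ref{lem:norm}, for small $\eps$ there is a realization of $G$ for which $R\le2\,\bE R$ and which is the time-one map of a system (\ref{ham}) with $\|H_1\|_{C^r}\le C$. This proves {\it (i)} and {\it (iii)}. Assertion {\it (ii)} follows from {\it (i)} and (\ref{infinite}). \qed

To prove Theorem \ref{main}, we first replace each $h_j$, $j\ge1$, by a function which is Morse on $D_j$. Since $h_j$ has no critical points on $\partial D_j$, this can be done by an arbitrarily $C^r$-small change supported in the interior of $D_j$. Such a change keeps ${\bf H_01}$ and ${\bf H_02}$ with the same domains, and it gives ${\bf H_03}$. We make the total change smaller than $\eta/2$ and apply Theorem \ref{time} with a sufficiently small $\eps$. \qed

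\section{Proof of Lemma \ref{lem:ret}}
\label{s:ret}

We omit the indices $j,b$ and write $v$, $h$, $\varphi^t$. The idea is that the function $v$ is usually monotone on a short piece of the trajectory. On such a piece it can be close to $\zeta$ only for a small part of the time.

\medskip
{\bf 1.} On a time interval of length at most one, the chain is close to the flow:
\begin{equation}
\label{close}
\bE\big|z_{k_0+k}-v\big(\varphi^{k/Q}(y_{k_0})\big)\big|^2\le C\sigma^2,\qquad 0\le k\le Q .
\end{equation}
Indeed, follow the chain from $y_{k_0}$ to $y_{k_0+k}$, and consider the quantity $v\circ\varphi^t(y)$. Here $y$ is the current position, and $t\in[0,1]$ is the time of motion along the flow which remains. This quantity is not changed by the maps $\varphi^{1/Q}$.

The functions $v\circ\varphi^t$, $0\le t\le1$, are bounded in $C^2$. Hence a kick with parameter $\xi$ changes our quantity by $\kap\xi\beta+O(\kap^2\xi^2)$, where $\beta$ is bounded and is determined by the past. There are at most $BQ$ kicks. The terms $\kap\xi\beta$ are martingale differences. So the total change has second moment at most $C\big(Q\kap^2+(Q\kap^2)^2\big)\le C\sigma^2$. This proves (\ref{close}).

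\medskip
{\bf 2.} By (\ref{par}) we have $\Delta/Q\le\eps^3$. So there is a positive integer $e$ such that
$$
\theta=e\Delta/Q\in[8\eps^3,9\eps^3].
$$
Choose $c_0\in(0,1/9)$ so small that
$$
9c_0\max_{D_j}\big|\{h,\{h,v\}\}\big|\le1/2 ,
$$
and put $L=\lfloor c_0/\eps\rfloor$. We call a set of indices
$$
k_0,\quad k_0+e\Delta,\quad\dots,\quad k_0+(L-1)e\Delta
$$
a \emph{group}. We say that the group is \emph{regular} if $|\{h,v\}(y_{k_0})|>\eps^2$ and
\begin{equation}
\label{regular}
\big|z_{k_0+le\Delta}-v\big(\varphi^{l\theta}(y_{k_0})\big)\big|\le\eps^5/2,\qquad 0\le l<L .
\end{equation}
We use item 3) of Lemma \ref{lem:v}, estimate (\ref{close}) with Chebyshev's inequality, and (\ref{sigma}). They show that a given group fails to be regular with probability at most
$$
C\eps+CL\sigma^2\eps^{-10}\le C'\eps .
$$

Consider a regular group. By the choice of $c_0$, the derivative of the function $t\mapsto v(\varphi^t(y_{k_0}))$ has modulus at least $\eps^2/2$ for $0\le t\le9c_0\eps^2$. This interval contains the points $l\theta$, $0\le l<L$. So the values of the function at these points differ pairwise by at least $4\eps^5$. By (\ref{regular}), the corresponding numbers $z_k$ differ pairwise by at least $3\eps^5>2\ell$. Hence at most one of them is within $\ell$ of $\zeta$, whatever the value of $\zeta$ is. Therefore for every group $\Gamma$
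\begin{equation}
\label{group}
\frac1L\sum_{k\in\Gamma}\bP\big(|z_k-\zeta|\le\ell\big)\le\frac1L+C\eps\le C'\eps .
\end{equation}

\medskip
{\bf 3.} Divide the integers $Q-I<p\le Q$ into blocks of $Le$ consecutive numbers and a remainder. When $p$ runs over one block, the indices $\Delta p$ form $e$ disjoint groups. The number of elements in the remainder is less than
$$
Le\le\frac{c_0}{\eps}\cdot9\eps^3Q\le\eps I .
$$
Together with (\ref{group}) this proves the lemma. \qed

\section{Proof of Lemma \ref{lem:mix}}
\label{s:mix}

We omit the index $j$. Let $\|\cdot\|$ be the norm of $L^2(\mu_j)$, and put
$$
\omega(\psi)=\max_{1\le b\le B}\ \sup_{|t|\le1}\|\psi\circ\gamma_b^t-\psi\| .
$$

\medskip
{\bf 1.} For every $\delta>0$ there is $c(\delta)>0$ such that
\begin{equation}
\label{poinc}
|\psi|\le1\ \mbox{ and }\ \Var\psi\ge\delta\qquad\mbox{imply}\qquad\omega(\psi)\ge c(\delta).
\end{equation}
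To see this, take a sequence with $|\psi_n|\le1$ and $\omega(\psi_n)\to0$. We have to show that $\Var\psi_n\to0$. This is trivial if $M_j$ is a point, so let $d=\dim M_j>0$.

Take an interior point of $D_j$. By Lemma \ref{lem:v} there are indices $b_1,\dots,b_d$ for which the corresponding vector fields are independent at this point. Put
$$
\Gamma_t=\gamma_{b_d}^{t_d}\circ\dots\circ\gamma_{b_1}^{t_1},\qquad t\in[-1,1]^d .
$$
The flows preserve $\mu_j$, so $\|\psi_n\circ\Gamma_t-\psi_n\|\le d\,\omega(\psi_n)$.

Let $U$ be a sufficiently small neighbourhood of the chosen point. For every $x\in U$ the map $t\mapsto\Gamma_t(x)$ sends a part of the cube diffeomorphically onto $U$, with Jacobian bounded uniformly in $x$. Integrating over $t$ and changing variables, we get
$$
\int_U\!\int_U|\psi_n(x)-\psi_n(y)|^2\,d\mu_j(x)\,d\mu_j(y)\to0 .
$$
Thus $\psi_n$ is asymptotically constant in $L^2(U)$, and the constants for overlapping neighbourhoods agree asymptotically. The interior of $D_j$ is connected. Hence finite connected unions of such neighbourhoods cover $D_j$ up to an arbitrarily small measure. Since $|\psi_n|\le1$, we conclude that $\Var\psi_n\to0$.

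\medskip
{\bf 2.} Let $K_b\psi=\bE\,\psi\circ\gamma_b^{\kap\xi}$, where $\xi$ is a standard Gaussian variable. Let $\nu$ be the spectral measure of $\psi$ for the unitary group $\psi\mapsto\psi\circ\gamma_b^t$. In the spectral representation $K_b$ is the multiplication by $e^{-\kap^2\lambda^2/2}$. For $\kap\le1/2$ and $|t|\le1$ we have
$$
1-e^{-\kap^2\lambda^2}\ge\frac{\kap^2}2\min(\lambda^2,4)\ge\frac{\kap^2}2\,\big|e^{\sqrt{-1}\,t\lambda}-1\big|^2 .
$$
Moreover, $1-y^2\ge(1-y)^2$ for $0\le y\le1$. Integrating these inequalities against $\nu$, we obtain
\begin{equation}
\label{loss}
\|\psi\|^2-\|K_b\psi\|^2\ge\max\Big\{\frac{\kap^2}2\,\|\psi\circ\gamma_b^t-\psi\|^2,\ \|K_b\psi-\psi\|^2\Big\}.
\end{equation}

Put $K=K_1\cdots K_B$ and $\Lambda=\|\psi\|^2-\|K\psi\|^2$. We apply the operators $K_B,\dots,K_1$ one after another. Each of them decreases the squared norm by at most $\Lambda$. By (\ref{loss}), all intermediate functions are within $B\sqrt\Lambda$ of $\psi$. The function $\psi'$ to which $K_b$ is applied satisfies $\|\psi'\circ\gamma_b^t-\psi'\|\le\sqrt{2\Lambda}/\kap$ for $|t|\le1$. Therefore
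$$
\omega(\psi)\le\sqrt{2\Lambda}/\kap+2B\sqrt\Lambda\le C\sqrt\Lambda/\kap .
$$
The operator $K$ preserves the mean value, so $\Lambda=\Var\psi-\Var K\psi$. With (\ref{poinc}) this gives
\begin{equation}
\label{drop}
\Var K\psi\le\Var\psi-c'(\delta)\kap^2\qquad\mbox{if } |\psi|\le1\mbox{ and }\Var\psi\ge\delta .
\end{equation}

\medskip
{\bf 3.} The operator $P_j^N$ is a product in which $K$ occurs at least $NQ/2$ times. The other factors are compositions with measure-preserving maps. This is also true for $j=0$. No factor increases the variance or the supremum norm, and initially the variance is at most one. By (\ref{drop}) it is at most $\delta$ as soon as $c'(\delta)\kap^2NQ/2\ge1$. By (\ref{sigma}) this condition has the form $N\ge C(\delta)\eps T$. \qed

\section{Proof of Lemma \ref{lem:norm}}
\label{s:norm}

We use the following lemma, which is proved in Appendix \ref{a:jets}.

\begin{lem}
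\label{lem:jets}
Let $Z_1,\dots,Z_N$ be independent random vector fields on $\mR^p$. Suppose that $Z_k$ has the same law as $-Z_k$ and that $\|Z_k\|_{C^{r+1}}\le\tau$. Let $\Psi_k$ be the composition of the time-one maps of $Z_1,\dots,Z_k$, in this order, and let $\mathcal K\subset\mR^p$ be compact. There are constants $C,c>0$, depending only on $p$, $r$ and $\mathcal K$, such that for $0<\eps<1$ and $\max(\tau,N\tau^2)\le c\eps$
$$
\bP\Big(\max_k\|\Psi_k-\id\|_{C^r(\mathcal K)}>2\eps\Big)\le C\eps^{-p}\exp\Big(CN\tau-\frac{c\,\eps^2}{N\tau^2}\Big).
$$
\end{lem}

{\bf 1.} Fix $i$. All estimates below are uniform in $i$. Put $E_q=F_q\circ\dots\circ F_1$. This is a product of flows of the subsystems over times in $[0,1]$. So the maps $E_q^{\pm1}$ are uniformly bounded in $C^{r+2}(D')$. By (\ref{G})
\begin{equation}
\label{inter}
G=E_Q\circ\Psi ,
\end{equation}
where $\Psi$ is the composition of the $N=BQ$ maps $E_q^{-1}\circ\Phi_{q,b}\circ E_q$, in their natural order. These are the time-one maps of the Hamiltonians $W_{q,b}\circ E_q$.

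The argument of $w_{q,b}$ in (\ref{W}) lies in a box which is covered by $C\eps^{-5(m+1)}$ unit cubes. By the Sobolev inequality, the $C^{r+2}$-norm of the field (\ref{field}) on a unit cube has finite moments of all orders. The number of fields and of cubes is polynomial in $1/\eps$. Hence with probability tending to one
\begin{equation}
\label{wbound}
\|w_{q,b}\|_{C^{r+2}}\le1/\eps\quad\mbox{on this box, for all } q,b .
\end{equation}
We condition on (\ref{wbound}). The fields remain independent, and their laws remain symmetric.

By (\ref{W}) and (\ref{wbound}), the vector fields of the Hamiltonians $W_{q,b}\circ E_q$ have $C^{r+1}$-norms at most $C\kap\ell^{-r-1}\eps^{-1}$. We embed a neighbourhood of $D'$ in some $\mR^p$ and extend the vector fields by a fixed bounded linear operator. Then Lemma \ref{lem:jets} applies with $\mathcal K=D'$ and
$$
\tau=C\eps^{10r+19},\qquad N\tau=BC\eps^{-5r-8},\qquad N\tau^2=BC^2\eps^{5r+11}.
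$$
The exponent in that lemma is at most $C'\eps^{-5r-8}-c'\eps^{-5r-9}$. So with probability tending to one, all partial compositions are $O(\eps)$-close to the identity in $C^r(D')$. Since $\tau\ll\eps$, the same is true at all intermediate moments of the kicks. Thus $\Psi$ is the endpoint of a Hamiltonian isotopy which stays $O(\eps)$-close to the identity in $C^r(D')$.

\medskip
{\bf 2.} This isotopy oscillates rapidly in time. We replace it by a slow one, using the standard construction with a generating function (see \cite[Chapter 9]{McS}).

Identify a neighbourhood of the diagonal in $M\times M$ symplectically with a neighbourhood of the zero section in $T^*M$. Let $U$ be a product of domains lying strictly between $D_j$ and $D_j'$; for a closed $D_j$ we take $D_j$ itself. Over $U$, the graph of each map of our isotopy is the graph of a closed 1-form. The isotopy is Hamiltonian, so the periods of these forms do not change, and they vanish initially. Therefore $\Psi$ corresponds to an exact form $dS$, and we can choose $S$ with $\|S\|_{C^{r+1}(U)}\le C\eps$.

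Multiply $S$ by a fixed cut-off function which is supported in $U$ and equals one near $D$. Keep the notation $S$ for the product. Let $\beta:[0,1]\to[0,1]$ be a fixed smooth function equal to $0$ near $0$ and to $1$ near $1$. The graphs of the forms $\beta(t)\,dS$ define a Hamiltonian isotopy $\Psi^t$ with $\Psi^0=\id$ and with $\Psi^1=\Psi$ on $D$. Its Hamiltonian $V_t$ is given by
$$
V_t\big(\Psi^t(x)\big)=\pm\beta'(t)\,S\big(\pi(x,\Psi^t(x))\big),
$$
where $\pi$ is the projection of $T^*M$ to $M$, and the sign depends on conventions. By the implicit function theorem, the maps $(\Psi^t)^{\pm1}$ are bounded in $C^r$ jointly in $x$ and $t$. Hence $\|V\|_{C^r}\le C\eps$. Moreover, $V_t$ is supported in the interior of $D'$ and vanishes for $t$ near $0$ and $1$.

\medskip
{\bf 3.} The map $E_Q$ is the time-one map of the flow $\hat E^t$ of the Hamiltonian
$$
\hat H=h_0+\sum_{j=1}^m(1-i_j/Q)\,h_j .
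$$
Here $0\le i_j/Q<\eps$. The isotopy $\hat E^t\circ\Psi^t$ is generated by the Hamiltonian
$$
H=\hat H+V_t\circ(\hat E^t)^{-1},\qquad 0\le t\le1 ,
$$
where the last term is extended by zero outside $D'$. This function extends smoothly and periodically in $t$, and $\|H-H_0\|_{C^r}\le C\eps$. By (\ref{inter}) its time-one map coincides with $G$ on $D$. We put $H_1=(H-H_0)/\eps$. \qed

\section{Appendix}

\subsection{Directions of the kicks}
\label{a:v}

Here we prove Lemma \ref{lem:v}. Fix $j\ge1$. Let $\varrho$ be a smooth function of $h_j$ which equals $(h_j-a_j^-)(a_j^+-h_j)$ on $D_j$ and vanishes near $\partial D_j'$. It vanishes on $\partial D_j$ and is positive in the interior of $D_j$. Take an embedding $\iota$ of $D_j'$ in some $\mR^p$. For $e=(e_0,e')\in\mR\times\mR^p$ put
$$
v_e=\varrho\cdot\big(e_0+\langle e',\iota\rangle\big).
$$
These functions satisfy 1). At an interior point $x$ of $D_j$ the linear map $e\mapsto dv_e(x)$ is surjective. So 2) holds if $e$ runs over any basis of $\mR^{1+p}$.

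Let $X$ be the vector field of $h_j$. Since $X\varrho=0$, we have $Xv_e=\varrho\,\langle e',d\iota(X)\rangle$. If $e$ is a standard Gaussian vector, then
$$
\bE\int_{D_j}|Xv_e|^{-1/2}\,d\mu_j\le C\int_{D_j}\varrho^{-1/2}\,|dh_j|^{-1/2}\,d\mu_j .
$$
The last integral is finite. Away from the boundary this follows from ${\bf H_03}$. Near the boundary $|dh_j|$ is bounded from below and $\varrho$ is comparable with the distance to the boundary.

Hence $|Xv_e|^{-1/2}$ is integrable for almost every $e$. For such $e$, Markov's inequality gives 3). We choose a basis which consists of such vectors.

For $j=0$ we use the same construction with $\varrho=1$ and an arbitrary basis. Repeating some of the functions, we make their number $B$ the same for all $j$. \qed

\subsection{Compositions of small random maps}
\label{a:jets}

Here we prove Lemma \ref{lem:jets}. Fix $x\in\mathcal K$. Let $y_k$ be the vector of all derivatives of $\Psi_k-\id$ at $x$ of orders $0,\dots,r$, so that $y_0=0$.

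Along the flow of a vector field $Z$ this vector satisfies an equation $\dot y=Z^{(r)}(y)$. By the chain rule, $Z^{(r)}$ is linear in $Z$ and involves the derivatives of $Z$ up to order $r$. If $\|Z\|_{C^{r+1}}\le\tau$, then on the ball $|y|\le2$ the field $Z^{(r)}$ and its Lipschitz constant are at most $C\tau$. So, as long as $|y_k|\le1$,
$$
y_{k+1}=y_k+Z^{(r)}_{k+1}(y_k)+O(\tau^2).
$$

Stop the sequence when $|y_k|$ first exceeds $\eps$. By independence and symmetry, the terms $Z^{(r)}_{k+1}(y_k)$ are martingale differences, and they are bounded by $C\tau$. The sum of the error terms is at most $CN\tau^2\le\eps/2$ if $c$ is small. We apply the maximal form of the Azuma--Hoeffding inequality to each coordinate. It gives
\begin{equation}
\label{azuma}
\bP\Big(\max_k|y_k|>\eps\Big)\le C\exp\Big(-\frac{c\,\eps^2}{N\tau^2}\Big).
\end{equation}

On the other hand, $\Psi_k$ is the flow, over time at most $N$, of a time-dependent vector field whose $C^{r+1}$-norm is at most $\tau$. Apply Gronwall's inequality successively to its derivatives of orders $1,\dots,r+1$. It shows that all of them are bounded by $\Lambda=C\exp(CN\tau)$. Hence $y_k$ is a $C\Lambda$-Lipschitz function of $x$.

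Take a net in $\mathcal K$ with mesh $\eps/(C\Lambda)$. It can be chosen with at most $C\eps^{-p}\Lambda^p$ points. If $\max_k|y_k|\le\eps$ at all points of the net, then $\max_k|y_k|\le2\eps$ on $\mathcal K$. Summing (\ref{azuma}) over the net, we obtain the lemma. \qed

\begin{thebibliography}{99}

\bibitem{ABC} M.-C. Arnaud, C. Bonatti, S. Crovisier, Dynamiques symplectiques g\'en\'eriques, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem{Arn} V. I. Arnold, Instability of dynamical systems with several degrees of freedom, Soviet Math. Dokl. 5 (1964).

\bibitem{BKZ} P. Bernard, V. Kaloshin, K. Zhang, Arnold diffusion in arbitrary degrees of freedom and normally hyperbolic invariant cylinders, Acta Math. 217 (2016).

\bibitem{CL} Q. Chen, R. de la Llave, Analytic genericity of diffusing orbits in a priori unstable Hamiltonian systems, arXiv:2103.03847.

\bibitem{CX} C.-Q. Cheng, J. Xue, Arnold diffusion for nearly integrable Hamiltonian systems, Sci. China Math. 66 (2023).

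\bibitem{DaT} M. Davletshin, D. Treschev, Arnold diffusion in multidimensional a priori unstable Hamiltonian systems, arXiv preprint, July 2018.

\bibitem{GE} Generic ergodicity of volume-preserving $C^1$ diffeomorphisms, preprint, arXiv:2612.44215.

\bibitem{GK} M. Guardia, V. Kaloshin, Orbits of nearly integrable systems accumulating to KAM tori, arXiv:1412.7088.

\bibitem{Gul} A. Gulkanov, The Arnold diffusion conjecture for generic analytic Hamiltonian systems with three or more degrees of freedom, arXiv:2612.36634.

\bibitem{KZ} V. Kaloshin, K. Zhang, Arnold Diffusion for Smooth Systems of Two and a Half Degrees of Freedom, Ann. of Math. Studies 208, Princeton University Press, 2020.

\bibitem{KZZ} V. Kaloshin, J. Zhang, K. Zhang, Normally hyperbolic invariant laminations and diffusive behaviour for the generalized Arnold example away from resonances, arXiv preprint, 2015.

\bibitem{KP} H. Kesten, G. Papanicolaou, A limit theorem for stochastic acceleration, Comm. Math. Phys. 78 (1980).

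\bibitem{Kh} A. I. Khinchin, Mathematical Foundations of Statistical Mechanics, Dover, 1949.

\bibitem{KR} T. Komorowski, L. Ryzhik, Diffusion in a weakly random Hamiltonian flow, arXiv:math-ph/0505082.

\bibitem{MS1} J.-P. Marco, D. Sauzin, Stability and instability for Gevrey quasi-convex near-integrable Hamiltonian systems, Publ. Math. IH\'ES 96 (2003).

\bibitem{MS2} J.-P. Marco, D. Sauzin, Wandering domains and random walks in Gevrey near-integrable systems, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem{McS} D. McDuff, D. Salamon, Introduction to Symplectic Topology, 2nd ed., Oxford University Press, 1998.

\bibitem{NP} M. Nassiri, E. Pujals, Robust transitivity in Hamiltonian dynamics, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{Par} J. Paradela, Robustly transitive behavior in symplectic dynamics, arXiv:2605.15922.

\bibitem{Po} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, Comm. Pure Appl. Math. 35 (1982).

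\bibitem{Wa} L. Wang, Converse KAM theory revisited, arXiv:1208.2840.

\bibitem{We} F. Wegner, Bounds on the density of states in disordered systems, Z. Phys. B 44 (1981).

\end{thebibliography}

\end{document}
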